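# The minimum in the count of binomial coefficients not divisible by a prime: Wilson's conjecture and the Stolarsky–Harborth constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(n)$ count the entries in the first $n$ rows of Pascal's triangle that are not divisible by a prime $p$, and let $\rho=\log_p\binom{p+1}2$. We determine $\beta_p=\liminf F(n)/n^\rho$ for every prime. For odd $p$ it is the least of at most four explicit numbers. This proves a conjecture of Wilson and answers the main open question of Hwang, Janson and Tsai. For $p=2$ we give an exact variational formula for the Stolarsky–Harborth constant, and show that it is attained only at transcendental points with Sturmian binary expansions. We also extend the structure theory to multinomial coefficients.

## 1. Introduction

Stein [12] showed that $F$ extends to a continuous function on $[0,\infty)$ such that $G(x)=F(x)/x^\rho$ satisfies $G(px)=G(x)$. The maximum of $G$ is $1$. Its minimum is
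$$\beta_p=\liminf_{n\to\infty}\frac{F(n)}{n^\rho}=\min_{1\le x<p}G(x).$$
We call $x\in[1,p)$ a *minimizer* if $G(x)=\beta_p$.

### Previous results

For $p=2$ the problem goes back to Stolarsky [13] and Harborth [7], who proved that $\beta_2=0.812556\ldots$; see also [9]. Many more digits have been computed [10]. According to [8], no exact expression had been found or conjectured.

Franco [6] determined $\beta_3$. Wilson [15] proved that $\beta_p\to1/2$. He conjectured, in the formulation of [8], that for every odd $p$ there is a minimizer whose base-$p$ digits are eventually all $(p-1)/2$.

The strongest previous result is due to Hwang, Janson and Tsai [8]. Put
$$B_{\xi,\eta}=G\Big(\xi+\frac12-\frac\eta p\Big)=\frac{\xi+1}{2}\Big(\xi+\frac{(p-2\eta)(p-2\eta+1)}{2p(p+1)}\Big)\Big(\xi+\frac12-\frac\eta p\Big)^{-\rho}$$
for integers $1\le\xi<p$ and $0\le\eta\le(p-1)/2$. By a computer verification for each prime, they proved that $\beta_p$ is one of these numbers for $3\le p\le113$. They reported the same outcome for $p$ up to several thousand.

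They posed three problems:

1. Characterize the minimizer and the minimum for $p=2$.
2. Decide whether $\beta_p=B_{\xi,\eta}$ for all odd primes. This is their main open question.
3. Extend the theory to multinomial coefficients, where approximation results were known [3, 14].

### New results

**Theorem 1.** Let $p$ be an odd prime and $\sigma=2-\rho=\log_p\frac{2p}{p+1}$. Every minimizer has the form $\xi+\frac12-\frac\eta p$ with integers $1\le\xi<p$ and $0\le\eta\le\frac{p-1}2$. Hence $\beta_p=B_{\xi,\eta}$. Moreover,
$$\Big|\xi+1-\frac1{2\sigma}\Big|<1,\qquad|\eta-y_\xi|<1,$$
where, with $N=2\xi+1$, the number $y_\xi$ is the smaller root of
$$Q(y)=4\sigma y^2-2\big(2pN-(1-\sigma)(2p+1)\big)y+pN\big(\sigma(p+1)-1\big).$$
As $p\to\infty$,
$$\xi=\log_4p+O(1),\qquad\eta\sim\frac p{4\log_2p},\qquad\beta_p=\frac1{2(1-\sigma)}\Big(\frac{1-\sigma}{2\sigma}\Big)^\sigma+O(\sigma^3).$$

The orders of growth of $\xi$ and $\eta$ were predicted heuristically in [8]. Our proof does not use the computations of [8].

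A 0–1 sequence is *Sturmian of slope $\alpha$* if $\alpha$ is irrational and its terms are $\lfloor(i+1)\alpha+\vartheta\rfloor-\lfloor i\alpha+\vartheta\rfloor$ for some $\vartheta$, or the same with ceilings. Ferenczi and Mauduit [4] proved that $\sum s_ib^{-i}$ is transcendental for every Sturmian sequence $(s_i)$ and every integer $b\ge2$.

**Theorem 2.** Let $p=2$ and $\gamma=\log2/\log(3/2)$. Writing $\{\cdot\}$ for the fractional part, put
$$X(\theta)=\sum_{k\ge0}2^{-\lfloor k\gamma+\theta\rfloor},\qquad\Phi(\theta)=\sum_{k\ge0}2^{-k\gamma}\Big(2^{1+\{k\gamma+\theta\}}-3^{\{k\gamma+\theta\}}\Big).$$
Then
$$\beta_2=\frac2{\log_23}\left(\frac{2}{(1+\gamma)\max\Phi}\right)^{1/\gamma}.$$
The minimizers are exactly the numbers $X(\theta)$ for which $\theta\in[0,1)$ maximizes $\Phi$. Every minimizer has a Sturmian binary expansion of slope $\log_2(3/2)$ and is transcendental.

Now fix $r\ge2$. Let $F(n)$ count the multinomial coefficients $\binom{i}{j_1,\dots,j_r}$ with $i<n$ that are prime to $p$. Put
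$$w_j=\binom{j+r-1}{r-1},\qquad A=\sum_{j<p}w_j=\binom{p+r-1}r,\qquad\rho=\log_pA,$$
and define $G$ and minimizers as before. The binomial case is $r=2$.

**Theorem 3.** Define $m$ by $w_m\le A/p<w_{m+1}$, and let $x=\sum_{i\ge0}b_ip^{-i}$ be the base-$p$ expansion of a minimizer.

(a) For all large $i$, $b_i\in\{m,m+1,m+2\}$.

(b) If $w_m=A/p$, then $b_i=m$ for all large $i$.

(c) Suppose that $w_m<A/p$, and that either $m=p-2$ or $A/p\le w_mw_{m+2}/w_{m+1}$. Then for some $\vartheta$ and all large $i$,
$$b_i=m+\lfloor(i+1)\alpha+\vartheta\rfloor-\lfloor i\alpha+\vartheta\rfloor,\qquad\alpha=\frac{\log(A/(pw_m))}{\log(w_{m+1}/w_m)}.$$

For $r=2$ the condition in (b) holds exactly when $p$ is odd. This explains why $p=2$ behaves differently. For $r\ge3$ the transcendental behaviour is the usual one.

**Corollary 4.**

(i) For $p=2$ and every $r\ge2$, all minimizers are transcendental.

(ii) For $r=3$, all minimizers are rational if $(p+1)(p+2)=3(j+1)(j+2)$ for some integer $j\ge0$, as happens for $p=131$. Otherwise all are transcendental.

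(iii) For fixed $r\ge4$ and $\delta>0$, all minimizers are transcendental for all but $O_{r,\delta}(T^\delta)$ primes $p\le T$.

We do not prove that the minimizer is unique. The parameter $\theta=0.64745\ldots$ in Theorem 2 is characterized as a maximum point, not by a closed form.

## 2. The tangent line at a minimizer

We recall the standard self-similarity of $F$ (see [5, 8, 12]), for general $r$.

A multinomial coefficient is prime to $p$ exactly when its lower entries add without carries in base $p$. So row $n$ contains $w(n)=\prod w_b$ such coefficients, the product running over the digits $b$ of $n$. It follows that $F(pn+j)=AF(n)+w(n)F(j)$ for $0\le j<p$.

On $[0,1]$, let $F$ be the distribution function of a random number whose digits are independent and equal to $j$ with probability $w_j/A$. Extend it by the first identity below. The other two then follow:
$$F(n+t)=F(n)+w(n)F(t),\qquad AF\Big(\frac{j+t}p\Big)=F(j)+w_jF(t),\qquad F(py)=AF(y).\tag{1}$$
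Here $n\ge0$ and $0\le j<p$ are integers, $0\le t\le1$, and $y\ge0$.

Thus $G$ is positive and continuous, and $G(py)=G(y)$. Its minimum $\beta\le G(1)=1$ is its lower limit along the integers. Also $\rho>1$, so $F(t)=o(t)$ as $t\to0$.

Throughout, put $g(y)=\beta y^\rho$. Then $g\le F$ on $[0,\infty)$, with equality at every minimizer.

**Lemma 5.** If $x$ is a minimizer and $\lambda=g'(x)$, then $x$ is the unique point at which $F(y)-\lambda y$ attains its minimum on $[0,\infty)$.

*Proof.* For $y\ne x$, strict convexity gives $F(y)\ge g(y)>F(x)+\lambda(y-x)$. ∎

So minimizers are exposed points of the convex hull of the graph of $F$. The appearance of Sturmian sequences at extreme points has a well-known analogue in ergodic optimization [2].

## 3. Proof of Theorem 2

Here $p=r=2$, $\rho=1+1/\gamma$ and $(3/2)^\gamma=2$.

By (1), $F(2^{-e}+y)=3^{-e}+2F(y)$ for $e\in\mathbb Z$ and $0\le y\le2^{-e}$. Every $y>0$ is an infinite sum $\sum_{k\ge0}2^{-e_k}$ with integers $e_0<e_1<\cdots$. Iterating gives $F(y)=\sum_k2^k3^{-e_k}$. Hence
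$$\lambda y-F(y)=\sum_{k\ge0}f_k(e_k),\qquad f_k(e)=\lambda2^{-e}-2^k3^{-e}.$$

Write $\lambda=2(2/3)^\theta$ with $\theta\in\mathbb R$. Then
$$f_k(e)-f_k(e-1)=2^{1-e}\big((2/3)^{e-k\gamma}-(2/3)^\theta\big),$$
which has the sign of $k\gamma+\theta-e$. So $f_k$ is maximized over $\mathbb Z$ at $e=\lfloor k\gamma+\theta\rfloor$.

Since $\gamma>1$, these integers increase strictly with $k$. All terms can therefore be maximized at once, and $X(\theta)$ maximizes $\lambda y-F(y)$. Substituting, and using $3^\gamma=2^{1+\gamma}$, shows that the maximum is $3^{-\theta}\Phi(\theta)$.

Put $K=(2/(\rho\beta))^\gamma$. The function $\lambda y-g(y)$ has its unique maximum at $y=2^{-\theta}K$, where it equals $3^{-\theta}\cdot2K/(1+\gamma)$. Therefore
$$3^{-\theta}\Phi(\theta)=\lambda X(\theta)-F(X(\theta))\le\lambda X(\theta)-g(X(\theta))\le3^{-\theta}\frac{2K}{1+\gamma}.\tag{2}$$

Let $x$ be a minimizer, and choose $\theta$ so that $\lambda=g'(x)$. Lemma 5 gives $x=X(\theta)$, and equality holds throughout (2). Hence $\max\Phi=2K/(1+\gamma)$, which is the stated formula for $\beta_2$.

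Conversely, if $\theta$ maximizes $\Phi$, then equality in (2) gives $G(X(\theta))=\beta_2$. Also $X(\theta)\in[1,2)$ exactly when $\theta\in[0,1)$. This proves the description of the minimizers.

The digit of $X(\theta)$ in position $e\ge0$ is the number of $k$ with $e\le k\gamma+\theta<e+1$. This number is
$$\lceil(e+1-\theta)/\gamma\rceil-\lceil(e-\theta)/\gamma\rceil.$$
The digits are thus Sturmian of slope $1/\gamma$, and transcendence follows from [4]. ∎

**Computing $\beta_2$.** Let $X_L(\theta)$ be the sum of the first $L$ terms of $X(\theta)$. On $[0,1)$ it takes only $L$ values, and $0\le X-X_L\le2^{2-L\gamma}$. Since $F$ is increasing,
$$\beta_2\le\min_{0\le i<L}G\big(X_L(\{-i\gamma\})\big)\le\beta_2\,(1+2^{2-L\gamma})^\rho.$$
So accuracy $2^{-D}$ needs only $O(D)$ explicit candidates. The bounds in [3, 14] use about $2^D$.

**Locating $\theta$.** Equality in (2) forces $\theta=\log_2(K/X(\theta))$, and the right side is nondecreasing in $\theta$. Use Harborth's value of $\beta_2$ and iterate this map from both ends of $[0,1)$. This gives the lower bounds $0.339$, $0.580$, $0.582$, $0.6474$, $0.64745$ and the upper bounds $0.665$, $0.64746$. So every minimizer has $\theta=0.64745\ldots$ and
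$$x=1.3548229\ldots=(1.0101101011010101101\ldots)_2.$$

## 4. Proof of Theorem 1

In this section $r=2$, $p=2m+1$, and
$$h=m+1,\qquad d=\frac1{p+1}=\frac1{2h},\qquad\varepsilon=\frac1{p^2-1}.$$
Then $A=ph$, $dp=1-d$ and $d<\sigma<\frac12$.

We first bound $F$ from below near $1/2$. We then suppose that a minimizer $x$ is not a grid point $\xi+\frac12+\frac kp$. Comparing $x$ with its two neighbouring grid points and with $x-1$ gives a contradiction.

### 4.1. A lower bound for $F$

Define $R$ on $[-\frac12,\frac12]$ by
$$F\big(\tfrac12+v\big)=\tfrac14+\big(1-\tfrac d2\big)v+dR(v).$$
By (1), $AF((j+t)/p)=(j+1)(j/2+F(t))$. Put $j=m+k$ and $t=\frac12+u$, where $k\in\mathbb Z$, $|k|\le m$ and $|u|\le\frac12$. This gives
$$pR\Big(\frac{k+u}p\Big)=k^2+(2-d)ku+cR(u),\qquad c=1+2dk.\tag{3}$$
In particular, $R(0)=0$ and $pR(k/p)=k^2$. Since $2d\le c<2$, we have
$$(1-\varepsilon)cp\ge\tfrac78\cdot\tfrac32>\tfrac54.\tag{4}$$

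**Lemma 6.** Let $R_0(u)=\max(|u|,pu^2)$ for $u\ge0$, and $R_0(u)=(1-\varepsilon)\max(|u|,pu^2)$ for $u\le0$. Then $R\ge R_0$.

*Proof.* Put $z=k+u$ and
$$S=k^2+(2-d)ku+cR_0(u)=z^2+cR_0(u)-dku-u^2.$$
We claim that $S\ge pR_0(z/p)$. The right side is $\max(|z|,z^2)$ for $z\ge0$, and $(1-\varepsilon)\max(|z|,z^2)$ for $z\le0$.

*Case $k=0$.* Here $S=R_0(z)$, and the claim is clear.

*Case $k\ge1$.* Since $R_0(u)\ge\frac78|u|$,
$$S-z^2\ge|u|\big(\tfrac78c-dk-\tfrac12\big)\ge0.$$
If $z<1$, then $k=1$ and $u<0$, and $S-z\ge|u|(3d-c\varepsilon)\ge0$.

*Case $k\le-1$.* By (4), $S-z^2\ge u^2/4-dku$. This is nonnegative if $u\ge0$. If $u<0$, it is at least $-d^2k^2\ge-\varepsilon z^2$. If $|z|<1$, then $k=-1$ and $u>0$, and
$$S-(1-\varepsilon)|z|=\varepsilon(1-pu)+cu\max(0,pu-1).$$
This is nonnegative because $c/p\ge\varepsilon$. The claim is proved.

Let $\Delta=\max(R_0-R)\ge0$. The claim and (3) give $p\Delta\le2\Delta$, so $\Delta=0$. ∎

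In particular $R(v)\ge|v|/2$, so
$$F\big(\tfrac12+v\big)\ge\tfrac14+(1-d)v\qquad(-\tfrac12\le v\le0).\tag{5}$$

### 4.2. First reductions

Fix a minimizer $x=\xi+\frac12+v$, with $\xi$ an integer, $1\le\xi<p$ and $|v|\le\frac12$. Put $n=\xi+1$ and $N=2\xi+1$. By (1),
$$F(x)=n\Big(\frac N4+\Big(1-\frac d2\Big)v+dR(v)\Big).\tag{6}$$
The same formula holds at every point of $[\xi,\xi+1]$.

Bernoulli's inequality for the exponent $\rho-1\in(0,1)$ gives
$$(1+t)^\rho\le1+\rho t+(1-\sigma)t^2\qquad(t\ge-1).\tag{7}$$
Take $t=2v/N$. From $G(x)\le G(N/2)$ and $N\ge3$ we obtain
$$dR(v)+\frac{\sigma-d}2v-\frac{1-\sigma}3v^2\le0.\tag{8}$$
If $v>0$, then $dR(v)\ge\frac34v^2$ by Lemma 6, contradicting (8). So $v\le0$.

By Lemma 6, the left side of (8) is also at least
$$\max(|v|,pv^2)\Big(d(1-\varepsilon)-\frac{\sigma-d}2-\frac{1-\sigma}{3p}\Big).$$
For $p=3,5,7$ the bracket exceeds $0.08$, $0.03$, $0.007$ respectively. Hence $v=0$ for these primes.

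### 4.3. For $p\ge11$, the number $pv$ is an integer

Now $d\le1/12$ and $\sigma<0.253$. Write $z=pv=k+u$ with $k\in\mathbb Z$, $-m\le k\le0$ and $|u|\le\frac12$. Suppose that $u\ne0$. Put
$$a=|u|,\qquad s=\operatorname{sgn}u,\qquad\omega=-dk\ge0,\qquad c=1-2\omega,\qquad\phi=R(u)/a.$$
If $s=1$, then $k\le-1$, so $\omega\ge d$.

Let $\phi_0=1$ if $s=1$, and $\phi_0=1-\varepsilon$ if $s=-1$. Lemma 6 says that $\phi\ge\phi_0\max(1,pa)$. With (4), this gives
$$c\phi-ba\ge c\phi_0-b/p\qquad(0\le b\le1).\tag{9}$$

Put $\lambda=g'(x)$ and $\Gamma=g''(x)=(1-\sigma)\lambda/x$. The function $g''(y)=\beta\rho(\rho-1)y^{-\sigma}$ is decreasing and convex, and $\Gamma<2$.

**Comparison with $x-1$.** Since $g''$ is decreasing and $g\le F$,
$$\lambda-\Gamma/2\ge g(x)-g(x-1)\ge F(x)-F(x-1)=\xi+F(\tfrac12+v).$$
By (5),
$$\lambda-\Gamma/2\ge n-\tfrac34+dz\ge x-\tfrac14.\tag{10}$$
The left side equals $\frac\Gamma{1-\sigma}\big(x-\frac{1-\sigma}2\big)$, and $\frac{1-\sigma}2>\frac14$. Hence
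$$\Gamma\ge1-\sigma>0.747.\tag{11}$$
Divide (10) by $\Gamma x$, and use $x\le N/2$ and $\Gamma>\frac12$:
$$\frac1{1-\sigma}\ge\frac1\Gamma+\frac1x\Big(\frac12-\frac1{4\Gamma}\Big)\ge\frac1N+\frac{2N-1}{2N\Gamma}.\tag{12}$$

**Comparison with the neighbouring grid points.** Define a convex function $f$ by
$$g\Big(\frac N2+\frac yp\Big)=n\Big(\frac N4+\Big(1-\frac d2\Big)\frac yp+\frac dpf(y)\Big).$$
By (6), $f(y)\le pR(y/p)$ for $|y|\le p/2$, with equality at $y=z$. So $f(j)\le j^2$ for integers $-m\le j\le0$. The same holds for $j=-h$, where it reads $g(\xi-\frac1{2p})\le F(\xi)$.

Put $M=f'(z)$, so that $\lambda=n(1-\frac d2+dM)$. The first inequality in (10) becomes
$$\frac\Gamma2+\frac{nd}2-ndM\le\frac34+\omega-du.\tag{13}$$

By (3), $f(z)=k^2+aS_0$, where $S_0=(2-d)ks+c\phi$. Convexity gives
$$S_0\le\frac{f(z)-f(k)}a\le sM\le\frac{f(k+s)-f(z)}{1-a}\le S_0+\frac{1-s\omega-c\phi}{1-a}.\tag{14}$$

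The difference of the two difference quotients in (14) is the second divided difference $f[k,z,k+s]$. By the Hermite–Genocchi formula, it is the mean of $f''/2$ under a probability measure on the interval between $k$ and $k+s$. The barycentre of this measure is the mean of the three nodes.

Let $\kappa=f''(z)/2=\Gamma/(2ndp)$, and note that $\kappa<1$.

- If $s=-1$, the barycentre is $k-(1+a)/3\le z$. Since $f''$ is convex and decreasing, Jensen's inequality gives $f[k,z,k+s]\ge\kappa$.
- If $s=1$, then $f[k,z,k+s]\ge(1+1/p)^{-\sigma}\kappa\ge0.97\kappa$.

Let $b$ be this lower bound, namely $\kappa$ or $0.97\kappa$. By (14) and (9),
$$1-s\omega\ge c\phi+b(1-a)\ge c\phi_0+b(1-1/p).$$
Now $\kappa(1-1/p)=\frac\Gamma{2n}(1-p^{-2})$ and $\frac\Gamma{2n}<\frac12$. We conclude that
$$n\omega\ge0.48\,\Gamma\quad\text{if }s=1,\qquad\qquad\omega\ge\frac\Gamma{6n}-\frac\varepsilon2\quad\text{if }s=-1.\tag{15}$$

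**The case $s=1$.** Since $\phi\ge1$,
$$1-\omega-c\phi a\le1-a-\omega(1-2a)\le1-a.$$
So (14) gives $M\le(2-d)k+1$. Insert this in (13):
$$\frac34\ge\frac\Gamma2-\frac{nd}2+(2-d)n\omega-\omega=\frac\Gamma2+\Big(\frac32-d\Big)n\omega+\Big(\frac n2-1\Big)(\omega-d)-d.$$
By (15) and (11), the right side is at least $1.18\,\Gamma-\frac1{12}>0.79$. This is a contradiction.

**The case $s=-1$.** By (14), $-dM\ge(2-d)\omega+dc\phi$. By (9),
$$c\phi-\frac an\ge1-2\omega-\varepsilon-\frac1{np}.$$
So (13) gives
$$\frac\Gamma2+\frac32nd+(N-3nd)\omega\le\frac34+nd\varepsilon+\frac dp.$$
The coefficient of $\omega$ is positive. Apply (15), together with $d/p\le\varepsilon$ and $nd+1+N/2\le\frac32n$:
$$\Gamma\Big(\frac{5n-1}{6n}-\frac d2\Big)\le\frac34-\frac32n(d-\varepsilon).$$

Put $Y=\frac{10n-2}{9n}\Gamma$. Then $Y\ge\Gamma$, so
$$Y\big(1-\tfrac23d\big)\le1-(N+1)(d-\varepsilon).$$
Since $\varepsilon\le\frac65d^2$ and $N\ge3$, we have $\varepsilon(1+Nd)\le Nd^2$. Hence
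$$(1+Nd)\big(1-(N+1)(d-\varepsilon)\big)=1-d-(N+1)\big(Nd^2-\varepsilon(1+Nd)\big)\le1-d.$$
It follows that $Y(1+Nd)\le1$, that is,
$$\frac1\Gamma\ge\frac{2(5N+3)}{9(N+1)}(1+Nd).$$

Substitute this in (12) and subtract $1$:
$$\frac{\ln(2-1/h)}{\ln h}=\frac\sigma{1-\sigma}\ge U_N+\frac{V_N}h,\tag{16}$$
where
$$U_N=\frac19+\frac2{3N(N+1)},\qquad V_N=\frac{(2N-1)(5N+3)}{18(N+1)}.$$

We show that (16) fails for all integers $h\ge6$ and all odd $N\ge3$. Note that $V_N$ is increasing.

For $h=6,7$, the left side of (16) is below $0.34$. The right side is at least $\min(\frac16+\frac5{28},\frac19+\frac13)>0.34$.

Let $h\ge8$. The function $y\mapsto1/\ln(1/y)$ is concave on $(0,e^{-2})$. Its tangent at $y=e^{-L}$, for $L>2$, gives
$$\frac{\ln2}{\ln h}\le U'+\frac{V'}h,\qquad U'=\frac{(L-1)\ln2}{L^2},\qquad V'=\frac{e^L\ln2}{L^2}.$$
We choose $L$ as follows.

| $N$ | $U_N\ge$ | $V_N\ge$ | $L$ | $U'\le$ | $V'\le$ |
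|---|---|---|---|---|---|
| $3$ | $1/6$ | $1.25$ | $2.5$ | $0.1664$ | $1.352$ |
| $5$ | $0.1333$ | $2.33$ | $3.9$ | $0.1322$ | $2.252$ |
| $7$ | $0.1230$ | $3.43$ | $4.5$ | $0.1199$ | $3.082$ |
| $\ge9$ | $0.1111$ | $4.53$ | $5$ | $0.1110$ | $4.115$ |

The last three rows contradict (16) directly.

For $N=3$ and $h\ge64$, we have $\ln2/\ln h\le\frac16$, which contradicts (16). For $N=3$ and $h<64$, use $\ln(2-1/h)\le\ln2-\frac1{2h}$. This lowers $V'$ by $1/(2\ln64)>0.12$, which brings it below $1.25$.

Both cases are impossible, so $u=0$. Thus for every odd prime, $x=\xi+\frac12-\frac\eta p$ with an integer $0\le\eta\le m$.

### 4.4. The values of $\xi$ and $\eta$

Put $t=-2\eta/(pN)$. By (3) and (6),
$$\frac{B_{\xi,\eta}}{G(N/2)}=\frac{P(t)}{(1+t)^\rho},\qquad P(t)=1+(2-d)t+(1-d)Nt^2.\tag{17}$$

**The value of $\eta$.** For real $y$ and $t=-2y/(pN)$, expansion gives
$$(1+t)P'(t)-\rho P(t)=\frac d{pN}Q(y).$$
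We have $Q(0)>0$ and $Q(p/2)=p(N-1)(\sigma(p+1)-2p-1)<0$. So the ratio (17) is strictly decreasing in $\eta$ on $[0,y_\xi]$ and strictly increasing on $[y_\xi,p/2]$. Therefore $|\eta-y_\xi|<1$.

**The value of $\xi$.** By (7) and $(1-d)N-1\ge\frac5{12}N$,
$$(1+t)^\rho-P(t)\le\sigma|t|-\frac5{12}Nt^2\le\frac{3\sigma^2}{5N}.$$
Also $P(t)=4F(x)/(nN)\ge2\xi/N\ge\frac23$.

Put
$$\Lambda(y)=\ln\Big(\frac{y+1}{2y}\Big(\frac y2\Big)^\sigma\Big),\qquad\text{so that}\qquad\Lambda'(y)=\frac{\sigma(y+1)-1}{y(y+1)}.$$
For odd $y\in[1,2p-1]$ we have $\Lambda(y)=\ln G(y/2)\ge\ln\beta_p$. The bounds on $P$ and (17) give
$$\Lambda(N)-\frac{\sigma^2}N<\ln\beta_p\le\Lambda(N).\tag{18}$$

If $\sigma(N-1)\ge1$, then
$$\Lambda(N)-\Lambda(N-2)\ge\frac{2(\sigma N-1)}{N(N+1)}\ge\frac{2\sigma^2}{N(1+2\sigma)}\ge\frac{\sigma^2}N.$$
If $\sigma(N+3)\le1$, then $N+2<p$ and
$$\Lambda(N)-\Lambda(N+2)\ge\frac{2(1-\sigma(N+2))}{(N+2)(N+3)}\ge\frac{2\sigma^2}{N+2}\ge\frac{\sigma^2}N.$$
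Both contradict (18). Hence $|N+1-1/\sigma|<2$, which is the stated bound on $\xi$.

**Asymptotics.** We have $1/\sigma=\log_2p+o(1)$, which gives the estimate for $\xi$. The equation $Q(y_\xi)=0$ gives $y_\xi\sim\sigma p/4$.

Finally, $\Lambda'=O(\sigma^3)$ between $N$ and $1/\sigma-1$. So (18) gives $\ln\beta_p=\Lambda(1/\sigma-1)+O(\sigma^3)$. This completes the proof of Theorem 1. ∎

## 5. Multinomial coefficients

We follow the slope of the tangent line under repeated magnification. In logarithmic coordinates it moves by an interval translation map in the sense of [1]. No results about such maps are needed.

### Proof of Theorem 3

Put $c_j=pw_j/A$ and $q_j=c_{j+1}/c_j=1+\frac{r-1}{j+1}$. The $c_j$ increase strictly, the $q_j$ decrease, and $c_m\le1<c_{m+1}$ with $0\le m\le p-2$.

**Thresholds.** For $c,c',\lambda>0$, define
$$D(c,c',\lambda)=\min_{0\le t\le1}\big(c'F(t)-\lambda t\big)+\max_{0\le t\le1}\big(c(1-F(t))-\lambda(1-t)\big).$$
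This function is continuous, homogeneous of degree one, and nondecreasing in $c$ and $c'$. It is strictly decreasing in $\lambda$, because $F(t)=o(t)$ forces the minimum to occur at some $t>0$. Also $D(c,c,\lambda)=c-\lambda$.

So for $c\le c'$ there is a unique zero $\lambda=\tau(c,c')$, and it lies in $[c,c']$. The function $\tau$ is homogeneous of degree one and nondecreasing in each argument.

Put $\tau_j=\tau(c_j,c_{j+1})$ for $0\le j\le p-2$, and put $\tau_{-1}=0$ and $\tau_{p-1}=\infty$. This sequence is nondecreasing.

Let $W_j(\lambda)$ be $p$ times the minimum of $F(t)-\lambda t$ on $[j/p,(j+1)/p]$. By (1),
$$W_j(\lambda)=c_0+\dots+c_{j-1}-j\lambda+\min_{0\le t\le1}\big(c_jF(t)-\lambda t\big).$$
Hence $W_{j+1}(\lambda)-W_j(\lambda)=D(c_j,c_{j+1},\lambda)$, which has the sign of $\tau_j-\lambda$.

**The slope determines the digits.** Let $t_i=\{p^ix\}$, and define
$$\lambda_0=g'(x)/w_{b_0},\qquad\lambda_i=\lambda_{i-1}/c_{b_i}.$$
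By Lemma 5, (1) and induction, $t_i$ is the unique minimum point of $F(t)-\lambda_it$ on $[0,1]$. In particular $0<t_i<1$.

So $t_{i-1}$ is interior to $[b_i/p,(b_i+1)/p]$, and $b_i$ is the unique index minimizing $W_j(\lambda_{i-1})$. Therefore, for $i\ge1$,
$$b_i=j\iff\tau_{j-1}<\lambda_{i-1}<\tau_j.\tag{19}$$

**Small digits disappear.** If $b_i=j\ge m\ge1$, then
$$\lambda_i>\frac{\tau_{j-1}}{c_j}=\tau(q_{j-1}^{-1},1)\ge\tau(q_{m-1}^{-1},1)=\frac{\tau_{m-1}}{c_m}\ge\tau_{m-1}.$$
So $b_i\ge m$ implies $b_{i+1}\ge m$ for $i\ge1$. This is trivially true also when $m=0$.

If $b_i<m$ for all $i\ge1$, then $\lambda_i\to\infty$. If $b_i>m$ for all large $i$, then $\lambda_i\to0$. Both contradict (19). Thus $b_i\ge m$ for all large $i$, and the digit $m$ occurs infinitely often.

If $c_m=1$, then $b_i=m$ gives $\lambda_i=\lambda_{i-1}$, and so $b_{i+1}=m$. This proves (b). From now on assume $c_m<1$.

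**Large digits disappear.** If $b_i=m$, then $\lambda_i<\tau_m/c_m=\tau(1,q_m)$. If $b_i>m$, then $\lambda_i<\lambda_{i-1}$. Hence $\lambda_i<\tau(1,q_m)$ for all large $i$.

If $j\ge m+2$ and $c_j\ge q_m$, then $\tau_{j-1}\ge\tau(1,q_m)$. By (19), such a digit $j$ occurs only finitely often. Now
$$c_{m+3}>q_{m+1}q_{m+2}\ge1+\frac{2(r-1)}{m+2}\ge q_m,$$
which proves (a).

**Rotation.** In case (c), either the digit $m+2$ does not exist or $c_{m+2}\ge q_m$. So eventually only $m$ and $m+1$ occur. The digit $m+1$ occurs infinitely often, since otherwise $\lambda_i\to\infty$.

After a digit $m+1$ we have $\lambda_i>\tau_m/c_{m+1}$, and a digit $m$ increases the slope. So for all large $i$,
$$y_i:=\frac{\log(\lambda_ic_{m+1}/\tau_m)}{\log q_m}\in(0,1),\qquad y_i=y_{i-1}+\alpha-(b_i-m).$$
Thus $y_i=\{y_{i-1}+\alpha\}$ and $b_i-m=\lfloor y_{i-1}+\alpha\rfloor$. This proves (c). ∎

### Proof of Corollary 4

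In case (b), $x$ is rational. In case (c) with $\alpha$ irrational, $x$ is transcendental by [4].

Suppose that in case (c) we have $\alpha=a/b$ in lowest terms. Then $b\ge2$ and $q_m^a=c_m^{-b}$. So
$$\frac{m+r}{m+1}=\Big(\frac uv\Big)^b\quad\text{with coprime integers }u>v\ge1,\qquad3\le u^b-v^b\le r-1.\tag{20}$$
This is impossible for $r\le3$. For fixed $r$ it allows only finitely many $m$.

(i) For $p=2$ we have $m=0=p-2$ and $c_0=2/(r+1)<1$, so (c) applies. If $\alpha=a/b$, then $2^br^a=(r+1)^b$. This is impossible, since $r\ge2$ is coprime to $r+1$.

(ii) For $r=3$ we have $A/p=(p+1)(p+2)/6$ and $w_j=(j+1)(j+2)/2$. So the stated equation is the condition in (b).

Suppose it fails. For $p=2,3$ we have $m=p-2$. For $p\ge5$ the number $A/p$ is an integer, so
$$\frac Ap\le w_{m+1}-1=\frac{(m+1)(m+4)}2=\frac{w_mw_{m+2}}{w_{m+1}}.$$
Thus (c) applies, and $\alpha$ is irrational by (20).

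(iii) Put $\zeta=r^{-1/(r-1)}$. This algebraic number is irrational, because $1/\zeta$ is an algebraic integer strictly between $1$ and $2$. We have
$$\frac Ap=\frac{w_p}r,\qquad w_j=\frac{(j+r/2)^{r-1}}{(r-1)!}\big(1+O(j^{-2})\big).$$
So $m\sim\zeta p$, and (20) can hold for only finitely many $p$.

Also $w_mw_{m+2}/w_{m+1}^2=1+O(p^{-2})$. If (c) does not apply, it follows that $w_j=(A/p)(1+O(p^{-2}))$ for $j=m$ or $j=m+1$. Hence
$$2j+r=\zeta(2p+r)+O(1/p).$$

If $p<p'$ are two such primes in $[T,2T]$, then $2(p'-p)\zeta$ is within $O(1/T)$ of an integer. Roth's theorem [11] says that the distance from $q\zeta$ to the nearest integer is $\gg_\delta q^{-1-\delta}$ for integers $q\ge1$. So $p'-p\gg T^{1-\delta}$, and $[T,2T]$ contains $O(T^\delta)$ such primes. Summing over dyadic intervals finishes the proof. ∎
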